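\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\segment}[2]{\subsection{#2}\label{#1}}
\newcommand{\ssegment}[2]{\subsubsection{#2}\label{#1}}
\theoremstyle{definition}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{conj}[subsubsection]{Conjecture}
\newtheorem{rmk}[subsubsection]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Zp}{{\ZZ_p}}
\newcommand{\Qp}{{\QQ_p}}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Aa}{\mathcal A}
\newcommand{\pP}{\mathfrak p}
\newcommand{\nN}{\mathfrak n}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
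\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\title{Galois cocycles and the unit equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dan-Cohen constructed an algorithm which computes the polylogarithmic Chabauty--Kim loci of the thrice punctured line over a number field, and showed that it halts under four arithmetic hypotheses. We give a short proof of his theorem by means of a different algorithm. It lists Galois cocycles modulo $p^N$ and finds their periods by linear interpolation, so it needs no basis of motivic iterated integrals. Of the four hypotheses, only the $p$-adic period conjecture is still required.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\segment{i1}{}
Let $X=\mathbb P^1\setminus\{0,1,\infty\}$, and let $Z$ be an \emph{open integer scheme}, that is, a nonempty open subscheme of $\Spec\Oo_K$ for a number field $K$. To a totally split prime $\pP\in Z$ above $p$ and a level $n$, Kim's method \cite{K1,K2} attaches an ideal of Coleman functions on $X(\Oo_\pP)=X(\Zp)$ which vanish on $X(Z)$. Continuing his work with Wewers \cite{DCW}, Dan-Cohen \cite{DC} gave an algorithm for this ideal in the case of the polylogarithmic quotient of the fundamental group. Its halting rests on four hypotheses: Zagier's conjecture, a form of Goncharov's conjecture with control of ramification, a Hasse principle for finite cohomology, and the $p$-adic period conjecture. We reprove his theorem by a shorter route, on which the first three are not needed.

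\segment{i2}{}
We begin with the application to integral points.

\begin{thm}[cf.\ Theorem \ref{ES}]
There is an algorithm with input $Z$ which, if it halts, returns $X(Z)$. It halts provided that, for some $\pP$ and $n$, the period conjecture holds and the symmetrized polylogarithmic locus is $X(Z)$ with its reduced structure.
\end{thm}

\noindent
The unit equation can be solved unconditionally using linear forms in logarithms \cite{dW}. As in \cite{DC}, the interest lies in computing the loci themselves.

\segment{i3}{}
The loci are defined by a commutative square
\[
\xymatrix{
X(Z)\ar[r]\ar[d] & X(\Zp)\ar[d]^-{\ka}\\
\Sel(\Qp)\ar[r]_-{\Re} & \Pi(\Qp),
}
\]
where $\Pi$ is the polylogarithmic quotient of level $n$ and $\Sel$ is its Selmer variety. The \emph{Chabauty--Kim ideal} is generated by the pullbacks along $\ka$ of the polynomials which vanish on the image of $\Re$.

\begin{thm}[cf.\ Theorem \ref{Main}]
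There is an algorithm with input $(Z,\pP,n,\ep)$ which, if it halts, returns generators of the Chabauty--Kim ideal to within $\ep$. It halts if the period conjecture holds.
\end{thm}

\segment{i4}{}
The difficulty is to compute $\Re$. We do not look for motivic coordinates on its source. Instead we compute, unconditionally, a Zariski dense sequence of points in its image. The proof has three steps.

First, a point of $\Sel(\Qp)$ is a Galois cocycle. Once its first coordinate is fixed, the other coordinates satisfy linear equations, whose solutions modulo $p^N$ can be listed. Theorems of Borel and Soul\'e tell us how many of these lift to $\Zp$, and this lets us decide which ones do (\S\ref{cocalg}).

Second, the value of a cocycle at a suitable element $g$ of the decomposition group is obtained from its image under $\Re$ by a triangular change of variables $\Theta_g$. This change of variables is purely local. We can therefore find it by interpolation from points of $X(\Zp)$, which are plentiful even when $X(Z)$ is empty (\S\ref{peralg}).

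Third, we interpolate once more to find the equations of the image. One nonzero determinant certifies that we have all of them, and the period conjecture serves only to show that such a determinant exists (\S\ref{geom}).

\segment{i5}{Relation to earlier work}

\ssegment{i5a}{Comparison with the motivic algorithms}
The proof in \cite{DC} builds a realization algorithm, a basis algorithm and a change of basis algorithm for the Hopf algebra of mixed Tate motives. These use Goncharov's coproduct and a further algorithm for $p$-adic multiple polylogarithms, and they keep track of an exact basis and an approximate one. None of this is used below.

For $K=\QQ$, Dan-Cohen and Corwin \cite{DCC} shortened the construction, keeping the basis, the change of basis, and a conjecture of Goncharov type. Kupers, Rudenko and Sierra \cite{KRS} have since proved that multiple polylogarithms span the Hopf algebra of a number field. The algorithms also need control of ramification, and this is still a hypothesis in the recent extension to the full fundamental group by Corwin, Dan-Cohen and L\"udtke \cite{CDL}. Li and L\"udtke \cite{LL} give a formula for $\Re$ over any number field, with coefficients which are periods still to be determined.

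\ssegment{i5b}{Sources of the ideas}
Kim \cite{K3} suggested that Selmer varieties and the maps between them should be computable in principle. Stopping a descent when it reaches a known rank is classical, and Dogra \cite{Do} has applied finite descent to Bloch--Kato Selmer groups. The passage from mixed Tate motives to Galois representations is treated in \cite{HM,BKL}, and splitting the weight filtration by one Galois element is a standard device. The tower in \S\ref{tower} comes from Deligne \cite[\S16]{De} and Nakamura--Wojtkowiak \cite{NW}. Nakamura, Sakugawa and Wojtkowiak \cite{NSW} prove explicit reciprocity laws between Galois and Coleman polylogarithms; we need only the shape of such a law. Known integral points are used to eliminate or determine unknown periods in \cite{Br,LL}; we use local points instead. The generic evaluation map in \S\ref{rank}, and its link with the period conjecture, are taken from \cite{DC}.

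\ssegment{i5c}{Scope}
We make no claim of efficiency. The algorithm of \cite{DC} also produces a basis of iterated integrals along the way. Ours does not, and it returns the coefficients of the equations simply as $p$-adic approximations. We do not discuss the variant with several primes in \cite[\S8]{DC}.

\section{Background, conjecture and theorem}

If $p=2$ then $X(\Zp)$ is empty, and our algorithm returns the empty family. From now on $p$ is odd and $n\ge1$. We write $\Gamma=\pi_1(Z[1/p])$, $G_\pP$ for a decomposition group at $\pP$ in the absolute Galois group of $K$, and $\chi$ for the cyclotomic character.

\segment{pi}{The polylogarithmic quotient}
We use the tangential base point $\vec1_0$, and denote by $e_0,e_1$ the logarithms of the local monodromies at $0,1$. By \cite[\S16]{De},
\[
\Lie\Pi=\QQ(1)\ltimes\bigoplus_{k=1}^n\QQ(k),
\]
with basis $e_0$ and $\ad(e_0)^{k-1}e_1$, the latter spanning an abelian ideal. We write points of $\Pi$ as
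\[
(a;b)=\exp\Big(\sum_{k=1}^n\frac{b_k}{(k-1)!}\ad(e_0)^{k-1}e_1\Big)\exp(ae_0).
\]
The group law is then defined over $\ZZ$:
\begin{equation}\label{law}
(a;b)(a';b')=(a+a';b''),\qquad
b''_k=b_k+\sum_{j=1}^k\binom{k-1}{j-1}a^{k-j}b'_j.
\end{equation}
The torus $T=\mathbb G_m^2$ acts on the group $\Pi$ by rescaling $e_0$ and $e_1$. Thus $(\tau_0,\tau_1)$ multiplies $a$ by $\tau_0$ and $b_k$ by $\tau_0^{k-1}\tau_1$. The diagonal of $T$ gives the grading by half-weight.

We put $\log=a$ and $\Li_k=-b_k/(k-1)!$. The map $\ka:X(\Zp)\to\Pi(\Qp)$ pulls these coordinates back to Coleman's functions of the same names.\footnote{Other sign conventions differ by an element of $T$. Since $T$ preserves the image of $\Re$, they lead to the same ideal.}

\segment{found}{The Selmer variety}
We use the following foundational results, all of which also underlie \cite{DC}. Set $E_k=\Ext^1_Z(\QQ(0),\QQ(k))$ and $d_k=\dim E_k$.

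\begin{enumerate}
\item[(A)] (Borel \cite{Bo}, Deligne--Goncharov \cite{DG}.) At the canonical fiber functor, the category of mixed Tate motives over $Z$ has group $U(Z)\rtimes\Gm$. Here $U(Z)$ is free prounipotent, with $d_k$ generators in half-weight $-k$. We have $E_1=\Oo(Z)^\times\otimes\QQ$. For $k\ge2$, $d_k$ is $r_1+r_2$ if $k$ is odd and $r_2$ if $k$ is even, where $(r_1,r_2)$ is the signature of $K$.

\item[(B)] (Soul\'e \cite{So}; see also \cite[Appendix A]{BKL}.) \'Etale realization
$E_k\otimes\Qp\to H^1(\Gamma,\Qp(k))$
is the Kummer injection for $k=1$, and is bijective for $k\ge2$.

\item[(C)] (Chatzistamatiou--\"Unver \cite{CU}.) The crystalline mixed Tate representations of $G_\pP$, or equivalently the mixed Tate filtered $\phi$-modules, have group $U_\pP\rtimes\Gm$. The group $U_\pP$ is free prounipotent on the homogeneous components of $\log\eta$, one in each negative half-weight, where $\eta\in U_\pP(\Qp)$ is the \emph{period point}, which carries the Hodge splitting to the Frobenius splitting. \'Etale realization induces a graded homomorphism $U_\pP\to U(Z)_\Qp$.
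\end{enumerate}

In either category, $\Pi$-torsors are classified by graded homomorphisms from the unipotent group to $\Pi$ \cite[\S5.2]{DCW}. By (C), for each $P\in\Pi(\Qp)$ there is a unique graded homomorphism
\[
\psi_P:U_\pP\to\Pi_\Qp\quad\text{with}\quad\psi_P(\eta)=P.
\]
It sends the components of $\log\eta$ to those of $\log P$.

\begin{enumerate}
\item[(D)] (Olsson \cite{Ol}, Kim \cite{K2}; see also \cite[\S3]{LL}.) For $z\in X(\Zp)$, the $\Pi$-torsor of \'etale paths from $\vec1_0$ to $z$ is crystalline and is classified by $\psi_{\ka(z)}$. The image of $\ka$ is Zariski dense.
\end{enumerate}

Writing $\eta$ also for its image in $U(Z)(\Qp)$, we have
\[
\Sel=\Hom^\Gm(U(Z),\Pi),\qquad \Re(\phi)=\phi(\eta).
\]
Let $J\subset\Qp[\log,\Li_1,\dots,\Li_n]$ be the kernel of pullback along $\Re$. Its image in the ring of Coleman functions generates the Chabauty--Kim ideal.

\segment{state}{The main theorem}
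Let $\nN$ be the quotient of $\Lie U(Z)$ by its part in half-weights $<-n$. Through the exponential, $\Oo(\nN)$ is the subalgebra $A(Z)_{\le n}$ of $A(Z)=\Oo(U(Z))$ generated in half-weights $\le n$.

\begin{conj}[Period conjecture in half-weights $\le n$]\label{PC}
Evaluation at $\eta$ is injective on $A(Z)_{\le n}$. Equivalently, no nonzero polynomial on $\nN$ with rational coefficients vanishes at $\log\eta$.
\end{conj}

For a polynomial $F$, let $|F|$ be the largest $p$-adic absolute value of a coefficient. By \S\ref{coleman}, this bounds the values of $F$ on $X(\Zp)$.

\begin{thm}\label{Main}
There is an algorithm $\Aa_{\rm Loci}$ whose input is an open integer scheme $Z$, a totally split prime $\pP\in Z$, a level $n$ and an $\ep\in p^\ZZ$, whose output is a finite family $\widetilde F_i\in\QQ[\log,\Li_1,\dots,\Li_n]$, and which has the following properties.
\begin{enumerate}
\item If it halts, then there are $F_i\in\Qp[\log,\Li_1,\dots,\Li_n]$, independent of $\ep$, which generate the Chabauty--Kim ideal and satisfy
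\[
|\widetilde F_i-F_i|<\ep\quad\text{for all }i.
\]
\item If Conjecture \ref{PC} holds for $(Z,\pP,n)$, then it halts.
\end{enumerate}
\end{thm}

\begin{rmk}
This is Theorem 2.4.1 of \cite{DC} with three hypotheses removed from part (2). The period conjecture is assumed there for an auxiliary open subscheme $Z^o\subset Z$, and it is likewise a statement about a polynomial ring (see \S2.3.1 and \S4.2.6 there). Since $A(Z)\subset A(Z^o)$, that assumption implies ours. In part (1) we have added that the $F_i$ do not depend on $\ep$, so the inequality cannot be met merely by rescaling them.
\end{rmk}

\section{The arithmetic algorithms}

\segment{conv}{Conventions}
To \emph{compute} a $p$-adic number is to give a procedure which approximates it by rationals to any prescribed precision. To compute a continuous function on a Galois group is to give, for each $N$, a finite Galois extension and a table of the values modulo $p^N$. Field operations preserve computability, and if a computed number is nonzero we eventually see that it is. So if a computed sequence has a nonzero term, we can find one by examining the first $N$ terms modulo $p^N$ for $N=1,2,\dots$. We call this a \emph{search}.

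In a tower of explicit finite sets with surjective transition maps, any element extends to a computed element of the limit: take the first preimage at each step. In this way we fix a generator $(\zeta_N)$ of $\Zp(1)$, a prime of $\overline K$ above $\pP$, a dense sequence in its decomposition group $G_\pP$, and an element
\[
\gamma\in G_\pP\quad\text{with}\quad\chi(\gamma)\equiv1+p\pmod{p^2}.
\]

\segment{norm}{Normalized cocycles}

\ssegment{norm1}{}
By \eqref{law}, a continuous Galois cocycle $c=(a;b)$ with values in $\Pi(\Qp)$ is a solution of $a(gh)=a(g)+\chi(g)a(h)$ and
\begin{equation}\label{coc}
b_k(gh)=b_k(g)+\sum_{j=1}^k\binom{k-1}{j-1}a(g)^{k-j}\chi(g)^jb_j(h)
\qquad(1\le k\le n).
\end{equation}
We call $c$ \emph{normalized} if $c(\gamma)=1$. The equation $c(\gamma)\gamma(v)=v$ has a unique solution $v\in\Pi(\Qp)$, found one coordinate at a time by dividing by the nonzero numbers $1-\chi(\gamma)^k$. Hence the class of $c$ contains a unique normalized cocycle, namely $g\mapsto v^{-1}c(g)g(v)$, and we can compute it from $c$. The same holds with $\Qp(k)$ in place of $\Pi(\Qp)$.

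We compute a basis of $\Oo(Z)^\times$ modulo torsion, and let $\xi_1,\dots,\xi_{d_1}$ be $p$ times the normalized Kummer cocycles of its members. They take values in $\Zp$, because $1-\chi(\gamma)$ has valuation $1$.

\ssegment{norm2}{}
The eigenspaces of $\gamma$ split the weight filtration of every mixed Tate representation, compatibly with morphisms and tensor products. Together with $(\zeta_N)$, they identify the underlying vector space with the canonical fiber functor over $\Qp$. The Galois actions thus become compatible continuous homomorphisms
\[
\Gamma\to(U(Z)\rtimes\Gm)(\Qp),\qquad
G_\pP\to(U_\pP\rtimes\Gm)(\Qp).
\]
We denote both by $(u,\chi)$; by construction $u(\gamma)=1$. The second has Zariski dense image, since crystalline mixed Tate representations form a full subcategory of the representations of $G_\pP$ which is closed under subobjects. In particular, $u(G_\pP)$ is Zariski dense in $U_\pP$.

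\begin{lemma}\label{bij}
The map $\phi\mapsto c_\phi=\phi\circ u$ is a bijection from $\Sel(\Qp)$ to the set of normalized cocycles $(a;b)$ on $\Gamma$ for which $a$ and $b_1$ lie in the $\Qp$-span of the $\xi_i$.
\end{lemma}

\begin{proof}
For $n=1$ this is the first half of (B). Let $n\ge2$. Since $U(Z)$ is free, a point of level $n-1$ lifts to level $n$, and its lifts form a torsor under $E_n\otimes\Qp$. The normalized lifts of its cocycle form a torsor under the group of normalized cocycles with values in the central subgroup $\Qp(n)$, which is $H^1(\Gamma,\Qp(n))$. Our map between these torsors is equivariant for the isomorphism in (B), so we conclude by induction.
\end{proof}

Put $d=d_1+\dots+d_n$. A choice of free generators of $U(Z)$ gives
\[
\Sel\cong\mathbb A^{d_1}\times\mathbb A^{d},
\]
where the first factor records the $e_0$-components of the images of the generators, and the second records their other components. The coordinate $a$ of $c_\phi$ identifies the first factor linearly with the span of the $\xi_i$. For fixed $a$, the coordinates $b$ depend linearly on the second factor.

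\segment{cocalg}{Cocycle algorithm}

\begin{prop}\label{dense}
We can compute a sequence of cocycles $c_{\phi_1},c_{\phi_2},\dots$ such that the points $\phi_i$ are Zariski dense in $\Sel_\Qp$.
\end{prop}

\begin{proof}
Fix $a\in\sum_i\ZZ\xi_i$. For $R=\Zp$ or $\ZZ/p^N$, consider the pairs $(\lambda,b)$, with $\lambda\in R^{d_1}$ and $b:\Gamma\to R^n$ continuous, which satisfy \eqref{coc} and
\[
b(\gamma)=0,\qquad b_1=\sum_i\lambda_i\xi_i.
\]
These conditions are linear and homogeneous. Call the module of solutions $M$ for $R=\Zp$, and $M_N$ for $R=\ZZ/p^N$. Then $M=\varprojlim M_N$.

Each $M_N$ is finite and can be listed. Indeed, a solution gives a homomorphism
\[
((a;b),\chi):\Gamma\to\Pi(\ZZ/p^N)\rtimes(\ZZ/p^N)^\times,
\]
so it factors through the group of a Galois extension of $K$ of degree at most $p^{N(n+2)}$, unramified over $Z[1/p]$. By the Hermite--Minkowski theorem there are finitely many such extensions, and its proof lists them \cite[III.2.13]{Ne}. On the Galois group of their compositum, our conditions are finitely many linear congruences.

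A solution divisible by $p^N$ remains a solution after division, so the kernel of $M\to M_N$ is $p^NM$. Thus $M$ is a compact torsion-free $\Zp$-module with $M/pM$ finite, hence is free of finite rank. Continuous functions on $\Gamma$ are bounded, so Lemma \ref{bij} identifies $M[1/p]$ with the fiber of $\Sel(\Qp)$ over $a$. The rank is therefore $d$, and the image $\overline M_N$ of $M$ in $M_N$ satisfies
\[
\#\overline M_N=p^{Nd}.
\]
By compactness, $\overline M_N$ is the intersection of the decreasing images of the maps $M_{N'}\to M_N$. We compute these images for $N'=N,N+1,\dots$ until one has exactly $p^{Nd}$ elements. This must happen, and that image is $\overline M_N$.

The tower $(\overline M_N)$ has surjective transition maps. Lifting a basis of $\overline M_1$ through it, we compute a basis of $M$. Finally we list the $\ZZ$-linear combinations of this basis, for all $a\in\sum_i\ZZ\xi_i$. A polynomial on $\Sel_\Qp$ which vanishes at all the listed points vanishes on the fiber over each such $a$, and hence is zero.
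\end{proof}

\segment{test}{Polylogarithms of test points}
A \emph{test point} is an integer $z\not\equiv0,1\pmod p$. Test points are $p$-adically dense in $X(\Zp)$. Let $c_z$ be the normalized cocycle on $G_\pP$ of the $\Pi$-torsor of \'etale paths from $\vec1_0$ to $z$.

\begin{lemma}\label{values}
For a test point $z$ and a computed $g\in G_\pP$, we can compute $\ka(z)$ and $c_z(g)$.
\end{lemma}

Both are given by known formulas, which we recall in the next two segments.

\ssegment{coleman}{}
Let $\omega\neq1$ be a root of unity in $\Zp$. Coleman \cite[Lemma 7.2]{Co} expresses $(1-p^{-k})\Li_k(\omega)$ as the integral of $x^{-k}$ over $\ZZ_p^\times$ against the $\Zp$-valued measure which gives $i+p^N\Zp$ the mass $\omega^i/(1-\omega)$, for $0\le i<p^N$. Hence
\[
(1-p^{-k})\Li_k(\omega)\equiv\frac1{1-\omega}
\sum_{\substack{0<i<p^N\\ p\nmid i}}\frac{\omega^i}{i^k}\pmod{p^N}
\qquad(k\ge1).
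\]
For $k\le0$ put $\Li_k=(z\frac d{dz})^{-k}\frac z{1-z}\in\ZZ[z,\frac1{1-z}]$. Then every $\Li_k(\omega)$ is a computed element of $\Zp$. Since $z\frac d{dz}\Li_k=\Li_{k-1}$, Taylor's formula gives
\begin{equation}\label{taylor}
\Li_k(z)=\sum_{j\ge0}\Li_{k-j}(\omega)\frac{(\log z)^j}{j!}
\qquad(z\in\omega+p\Zp).
\end{equation}
The $j$th term has valuation at least $j/2$. This computes $\ka(z)$, and shows that $\log$ and the $\Li_k$ map $X(\Zp)$ into $\Zp$. (See \cite{BdJ} for a practical algorithm.)

\ssegment{tower}{}
Put $q=p^N$ and $\zeta=\zeta_N$. Consider the finite set of solutions in $\overline K$ of
\[
s^q=z,\qquad w_i^q=1-\zeta^is\quad(i\in\ZZ/q).
\]
The solutions of level $N+1$ surject onto those of level $N$ by $s=(s')^p$ and $w_i=\prod_{j\equiv i\ (q)}(w'_j)^p$. We compute a compatible system of solutions. Define $a(g),m_i(g),b_k(g)\in\ZZ/q$ by
\[
g(s)=\zeta^{a(g)}s,\qquad
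g(w_j)=\zeta^{m_i(g)}w_i\quad\text{where }i=\chi(g)j+a(g),
\]
\[
b_k(g)=\sum_{i\in\ZZ/q}i^{k-1}m_i(g)\qquad(\text{with }0^0=1).
\]
We claim that the limit over $N$ of $(a;b)$ is a cocycle of the path torsor.

As $z$ varies, our sets are the fibers of a finite \'etale covering of $X_K$, with Galois action $g\cdot(s,w)=(gs,(gw_{i/\chi(g)})_i)$. This covering is a right torsor under the wreath product $W=(\ZZ/q)^{\ZZ/q}\rtimes\ZZ/q$, acting by
\[
(s,w)\cdot(m,a)=\big(\zeta^as,(\zeta^{m_{i+a}}w_{i+a})_i\big).
\]
Our definitions say that $g\cdot(s,w)=(s,w)\cdot(m(g),a(g))$. The Puiseux series $s=z^{1/q}$, $w_i=(1-\zeta^iz^{1/q})^{1/q}$ form a Galois-fixed point above $\vec1_0$. So the fiber at $z$ is the pushout of the path torsor along the monodromy map to $W$. The standard loop about $0$ multiplies $s$ by $\zeta$ and replaces $w_i$ by $w_{i+1}$, while the loop about $1$ only multiplies $w_0$ by $\zeta$. By \eqref{law} and the binomial theorem,
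\[
W\to\Pi(\ZZ/q),\qquad(m,a)\mapsto\Big(a;\big(\textstyle\sum_ii^{k-1}m_i\big)_k\Big)
\]
is a homomorphism, and it sends these two loops to $\exp e_0$ and $\exp e_1$. In the limit we therefore obtain the polylogarithmic quotient map. This proves the claim. Normalizing $(a;b)$ gives $c_z$, and Lemma \ref{values} follows.

\segment{peralg}{Period algorithm}

\begin{prop}\label{period}
Given a computed cocycle $c_\phi$ with $\phi\in\Sel(\Qp)$, we can compute $\Re(\phi)$.
\end{prop}

\begin{proof}
For $v\in U_\pP(\Qp)$, consider the map $P\mapsto\psi_P(v)$ from $\Pi$ to itself. It is polynomial in $P$ and $v$. It commutes with $T$, because $\psi_{\tau P}=\tau\circ\psi_P$ for $\tau\in T$. The only monomial on which $T$ acts as on $a$ is $a$ itself, and the only ones on which it acts as on $b_k$ are the $a^{k-j}b_j$. So the map has the form
\begin{equation}\label{shape}
(a;b)\longmapsto\Big(\alpha a;\ \Big(\sum_{j=1}^k\beta_{kj}\,a^{k-j}b_j\Big)_k\Big),
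\end{equation}
where $\alpha$ and the $\beta_{kj}$ are regular functions of $v$. It can be inverted by back substitution whenever $\Delta=\alpha\beta_{11}\cdots\beta_{nn}$ is nonzero. At $v=\eta$ the map is the identity, so $\Delta(\eta)=1$. By the density in \S\ref{norm2}, $\Delta(u(g))\ne0$ for $g$ in a nonempty open subset of $G_\pP$.

For $g\in G_\pP$, let $\Theta_g$ be the map \eqref{shape} at $v=u(g)$. By (D) we have $c_z=\psi_{\ka(z)}\circ u$, both being normalized cocycles of the same torsor. Also, the pullback of $\phi$ to $U_\pP$ is $\psi_{\Re(\phi)}$, since it sends $\eta$ to $\Re(\phi)$. Therefore
\begin{equation}\label{key}
c_z(g)=\Theta_g(\ka(z)),\qquad c_\phi(g)=\Theta_g(\Re(\phi)).
\end{equation}

The first of these equations determines $\Theta_g$. Indeed, $\ka$ is continuous with Zariski dense image, so for each $k$ the monomials $a^{k-j}b_j$ $(1\le j\le k)$ are linearly independent as functions on test points. A search finds $k$ test points at which their determinant is nonzero. By Lemma \ref{values}, we then have a computed invertible linear system for $\beta_{k1},\dots,\beta_{kk}$. Similarly, the test point $z=2$ gives $\alpha$, as $\log2\neq0$.

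We can thus compute $\Theta_g$ for every $g$ in our dense sequence. A search finds one with $\Delta(u(g))\ne0$, and then $\Re(\phi)=\Theta_g^{-1}(c_\phi(g))$ by \eqref{key}.
\end{proof}

\section{The geometric algorithm}\label{geom}

\segment{rank}{A degree and a rank}
Consider the map
\[
\ev:\nN\times\Sel\to\Pi,\qquad(\nu,\phi)\mapsto\phi(\exp\nu),
\]
so that $\Re=\ev(\log\eta,-)$. In terms of abstract free generators, $\ev$ is an explicit polynomial map over $\QQ$ which depends only on $d_1,\dots,d_n$. It has degree at most $n$ in $\phi$.

The ideal of the graph of $\Re$ is therefore generated in degrees $\le n$, in a polynomial ring in $D=d_1+d+n+1$ variables. By Dub\'e's bound \cite{Du}, any such ideal, over any field and for any monomial order, has a Gr\"obner basis in degrees at most
\[
2(n^2/2+n)^{2^{D-1}}\le\delta:=(n+1)^{2^D}.
\]
Let $V\subset\Qp[\log,\Li_1,\dots,\Li_n]$ be the space of polynomials of total degree at most $\delta$. Taking an elimination order, we see that $J\cap V$ generates $J$.

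On the monomials of $V$, pullback along $\ev(\nu,-)$ is given by an explicit finite matrix with entries in $\Oo(\nN)$. Let $r$ be its rank over the fraction field of $\Oo(\nN)$. At $\nu=\log\eta$ the kernel of this matrix is $J\cap V$. Specialization cannot increase the rank, so
\begin{equation}\label{ineq}
\dim V/(J\cap V)\le r.
\end{equation}
Under Conjecture \ref{PC} a nonzero minor stays nonzero at $\log\eta$, and \eqref{ineq} is an equality.

\segment{loci}{Loci algorithm}

\ssegment{loci1}{}
The algorithm $\Aa_{\rm Loci}$ runs as follows.
\begin{enumerate}
\item Compute $\delta$ and $r$ by exact arithmetic.
\item Using Propositions \ref{dense} and \ref{period}, generate the sequence $\Re(\phi_1),\Re(\phi_2),\dots$. Search for terms $P_1,\dots,P_r$ of this sequence and monomials $\mu_1,\dots,\mu_r\in V$ with
\[
\det\big(\mu_j(P_i)\big)\ne0.
\]
\item For each remaining monomial $\mu\in V$, solve for the unique $x_1,\dots,x_r\in\Qp$ such that $F_\mu=\mu-\sum_jx_j\mu_j$ vanishes at $P_1,\dots,P_r$.
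\item Return rational polynomials $\widetilde F_\mu$ with $|\widetilde F_\mu-F_\mu|<\ep$.
\end{enumerate}

\ssegment{loci2}{Proof of Theorem \ref{Main}}
Suppose the algorithm halts. The polynomials in $V$ which vanish at $P_1,\dots,P_r$ form a subspace of codimension $r$, with basis $\{F_\mu\}$. This subspace contains $J\cap V$, whose codimension is at most $r$ by \eqref{ineq}. So the two are equal. Hence the $F_\mu$ generate $J$, and therefore the Chabauty--Kim ideal. They do not depend on $\ep$, which enters only in the last step. This proves (1).

Only the search for a determinant in the second step can fail to end. Since the $\phi_i$ are Zariski dense, an element of $V$ which vanishes at every $\Re(\phi_i)$ lies in $J$. So the matrix of values of the monomials of $V$ at these points has rank $\dim V/(J\cap V)$. Under Conjecture \ref{PC} this rank is $r$, and the search succeeds. This proves (2). \qed

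\section{Solving the unit equation}

\segment{es1}{Certificates}
The group $S_3$ acts on $X$, with generators $z\mapsto1-z$ and $z\mapsto1/z$. If $\Aa_{\rm Loci}$ halts for $(Z,\pP,n)$, it computes generators $F_i$, and the functions $F_i\circ\sigma$ $(\sigma\in S_3)$ vanish on $X(Z)$. Let $f$ be one of them, and let $B=y+p^l\Zp$ with $y$ a test point and $l\ge1$. By \eqref{taylor},
\[
f(y+p^lt)=\sum_{j\ge0}f_jt^j\quad\text{with}\quad f_j\to0,
\]
and we can compute the whole series modulo any power of $p$. So, for given $h$, the inequality
\begin{equation}\label{str}
|f_h|>\max_{j>h}|f_j|
\end{equation}
can be confirmed in finite time when it is true. It is unchanged by the substitutions $t\mapsto t+c$ with $c\in\Zp$, so it does not depend on the center of $B$. By Strassmann's theorem, it implies that $f$ has at most $h$ zeros in $B$.

A \emph{certificate} consists of
\begin{enumerate}
\item a pair $(\pP,n)$ for which $\Aa_{\rm Loci}$ halts;
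\item a finite subset $Y\subset X(Z)$;
\item a finite covering of $X(\Zp)$ by discs $B$ as above, and for each $B$ a function $f=F_i\circ\sigma$ satisfying \eqref{str} with $h=\#(Y\cap B)$.
\end{enumerate}
The candidates can be enumerated, and a true certificate can be confirmed in finite time. The algorithm $\Aa_{\rm ES}$ interleaves the tests of all candidates, and returns the set $Y$ of the first certificate it confirms.

\segment{es2}{Correctness and halting}
Say that the loci \emph{converge at $(\pP,n)$} if the $S_3$-translates of the Chabauty--Kim ideal together cut out $X(Z)$ with its reduced structure. This is conjectured for totally real $K$ and large $n$ in \cite[Conjecture 2.1.4]{DC}. The following theorem contains \cite[Theorem 7.2.1]{DC}.

\begin{thm}\label{ES}
Let $Z$ be an open integer scheme.
\begin{enumerate}
\item If $\Aa_{\rm ES}(Z)$ halts, its output is $X(Z)$.
\item If for some $(\pP,n)$ the loci converge and Conjecture \ref{PC} holds, then $\Aa_{\rm ES}(Z)$ halts.
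\end{enumerate}
\end{thm}

\begin{proof}
In a certificate, each disc $B$ contains at most $\#(Y\cap B)$ points of $X(Z)$. Hence $Y=X(Z)$, which proves (1).

For (2), $\Aa_{\rm Loci}$ halts at $(\pP,n)$ by Theorem \ref{Main}. Let $x\in X(\Zp)$, and put $h=1$ if $x\in X(Z)$ and $h=0$ otherwise. By convergence, some $f=F_i\circ\sigma$ vanishes to order exactly $h$ at $x$. Then \eqref{str} holds on a small enough disc about $x$, and this disc contains exactly $h$ points of $X(Z)$. Finitely many such discs cover the compact set $X(\Zp)$. Together with $Y=X(Z)$ they form a certificate.
\end{proof}

\end{document}
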